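\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{result}[theorem]{Result}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cP{\mathcal{P}}
\def\p{\partial}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\de{\delta}
\def\ep{\epsilon}
\def\la{\lambda}
\def\si{\sigma}
\def\vh{\varphi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\interior}{int}

\title{Arc-smooth functions on cuspidal and definable sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

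\begin{abstract}
A closed set $X\subseteq\R^d$ is called admissible if every function on $X$ that is smooth along all smooth curves in $X$ extends to a smooth function on $\R^d$. Rainer proved admissibility for H\"older sets, for simple fat subanalytic sets, and for simple fat definable sets with smooth rectilinearization. We give necessary and sufficient conditions in two larger classes. A simple uniformly polynomially cuspidal set is admissible if and only if nearby points lie in connected subsets of polynomially small diameter. A simple fat compact set definable in an arbitrary o-minimal structure is admissible if and only if its arc-smooth functions are Lipschitz, and we characterize this property geometrically. In polynomially bounded structures it means that points can be pushed into the interior along chains of polynomial arcs. This can fail: $\sqrt x$ is arc-smooth on the horn $x^{\sqrt2}\le y\le 2x^{\sqrt2}$. Hence the hypothesis of smooth rectilinearization cannot simply be dropped, which answers a question of Rainer.
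\end{abstract}

\maketitle

\section{Introduction}

\subsection{Boman's theorem on closed sets}

Let $X\subseteq\R^d$ be closed. A function $f:X\to\R$ is \emph{arc-smooth} if $f\circ\ga$ is smooth for each smooth curve $\ga:\R\to X$. We write $\cA^\infty(X)$ for the space of these functions and $\cC^\infty(X)$ for the space of restrictions to $X$ of smooth functions on $\R^d$. Following \cite{R1}, we call $X$ \emph{$\cA^\infty$-admissible} if the two spaces agree.

By Boman's theorem \cite{Boman}, an arc-smooth function is smooth on $\interior(X)$. The problem lies at the boundary. The set $X$ is \emph{fat} if it is the closure of its interior. It is \emph{simple} if each of its points has arbitrarily small neighborhoods whose intersection with $\interior(X)$ is connected. Kriegl \cite{Kriegl} treated fat convex sets, and Rainer proved the following.

\begin{result}[{\cite[Theorems 1.13 and 1.14]{R1}}]\label{res:1}
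H\"older sets and simple fat closed subanalytic sets are $\cA^\infty$-admissible.
\end{result}

\begin{result}[{\cite[Corollary D]{R2}}]\label{res:2}
A simple fat compact set that is definable in a polynomially bounded o-minimal expansion of the real field and admits smooth rectilinearization is $\cA^\infty$-admissible.
\end{result}

These appear to be the most general results known; see also \cite{R3}. Whether the rectilinearization hypothesis is needed is left open in \cite{R2}. In this paper we replace these sufficient conditions by characterizations.

\subsection{Geometric conditions}

From now on $X$ is fat, $U:=\interior(X)$, and
\[
\rho(x):=\min\{1,\dist(x,\R^d\setminus X)\}.
\]
We put $I:=[-1,1]$, and $|Z|$ is the Lebesgue measure of $Z$. For a curve $\ga$ let $[\ga]_m:=\max_{1\le j\le m}\sup|\ga^{(j)}|$. Let $\cB_m$ be the set of smooth curves $\ga:I\to X$ with $[\ga]_m\le1$.

The first condition is a local form of the uniformly polynomially cuspidal (UPC) condition of Paw{\l}ucki and Ple\'sniak \cite{PP}.

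\begin{definition}
The set $X$ is \emph{locally UPC} if for each compact $K\subseteq X$ there are $n\ge1$, $M>0$, and polynomial curves $h_x$, $x\in K$, of degree at most $n$ with uniformly bounded coefficients, such that $h_x(0)=x$ and $\rho(h_x(t))\ge Mt^n$ for $t\in[0,1]$.
\end{definition}

\begin{definition}
The set $X$ is \emph{H\"older connected} if for each compact $K\subseteq X$ there is $\ep>0$ such that any $x,y\in K$ with $|x-y|\le\ep$ lie in a connected subset of $X$ of diameter at most $|x-y|^\ep$.
\end{definition}

\begin{definition}\label{def:acc}
A compact set $X$ is \emph{polynomially accessible} if there is an integer $q\ge1$ with the following property. For all small $r>0$ and all $x$ with $\rho(x)\ge r^2$, there are polynomial curves $c_1,\dots,c_q:[0,1]\to X$ of degree at most $q$ and times $t_i\in[0,r^{1/q}]$ such that
\[
c_1(0)=x,\qquad c_{i+1}(0)=c_i(t_i)\quad(i<q),\qquad \rho(c_q(t_q))\ge r.
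\]
\end{definition}

Thus only short initial arcs are used, but the curves must stay in $X$ for unit time. Compact UPC sets are polynomially accessible with a single arc.

A \emph{box of degree at most $n$} is a set $Q=\Phi(I^d)$, given together with a map
\[
\Phi_i(u)=p_i(u_1,\dots,u_{i-1})+h_iu_i,\qquad i=1,\dots,d,
\]
where $h_i>0$ and the $p_i$ are polynomials of degree at most $n$. The inverse $\Psi:=\Phi^{-1}$ is polynomial too. The \emph{speed in $Q$} of a curve $\ga$ with $\ga(0)\in Q$ is $|(\Psi\circ\ga)'(0)|$.

\begin{definition}
A compact set $X$ has the \emph{escape property} if for every function $m:\N_{>0}\to\N_{>0}$ there is $J\ge1$ such that the following holds for each $n$. For every box $Q\subseteq U$ of degree at most $n$ and of sufficiently small volume, there are $j\le J$ and $\ga\in\cB_{m(j)}$ with $\ga(0)\in Q$ whose speed in $Q$ is at least $|Q|^{-1/j}$.
\end{definition}

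\subsection{Main results}

\subsubsection*{The cuspidal case}

\begin{theorem}\label{main:A}
Let $X\subseteq\R^d$ be closed, simple, and locally UPC.
\begin{enumerate}
\item $\cA^\infty(X)$ consists precisely of the continuous functions on $X$ that are smooth on $U$ and whose derivatives of all orders extend continuously to $X$.
\item $X$ is $\cA^\infty$-admissible if and only if it is H\"older connected.
\end{enumerate}
\end{theorem}

All sets in Results \ref{res:1} and \ref{res:2} are simple, locally UPC, and H\"older connected; see \cite[Sections 3 and 5]{R1} and \cite{R2}. So Theorem \ref{main:A} contains both results. It involves no definability, and its proof uses no resolution of singularities.

\subsubsection*{The definable case}

Here \emph{definable} refers to an arbitrary fixed o-minimal expansion of the real field.

\begin{theorem}\label{main:B}
For a simple fat compact definable set $X\subseteq\R^d$ the following are equivalent.
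\begin{enumerate}
\item $X$ is $\cA^\infty$-admissible.
\item Every $f\in\cA^\infty(X)$ is Lipschitz.
\item There is $\be\in(0,1]$ such that every $f\in\cA^\infty(X)$ is $\be$-H\"older.
\item $X$ is H\"older connected and has the escape property.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{main:C}
Let $X\subseteq\R^d$ be a simple fat compact definable set.
\begin{enumerate}
\item If $X$ is H\"older connected and polynomially accessible, then it is $\cA^\infty$-admissible.
\item If the structure is polynomially bounded, then $X$ is $\cA^\infty$-admissible if and only if it is polynomially accessible.
\end{enumerate}
\end{theorem}

\subsection{Sharpness of the results}

Example \ref{ex:irr} is a simple fat compact set, definable in a polynomially bounded structure, which is not $\cA^\infty$-admissible. So Result \ref{res:2} becomes false if smooth rectilinearization is omitted. On the other hand, Example \ref{ex:log} is an $\cA^\infty$-admissible definable set which is not UPC. Simplicity cannot be omitted from the theorems, by \cite[Example 10.5]{R1}.

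We do not characterize admissibility for arbitrary closed sets. We also do not know whether polynomial accessibility is necessary in structures that are not polynomially bounded; there the criterion is Theorem \ref{main:B}.

\subsection{Structure of the paper}

Section \ref{sec:curves} shows that derivatives of an arc-smooth function are nearly polynomial along suitable polynomial curves, so that bounds can be extrapolated. This yields Theorem \ref{main:A} in Section \ref{sec:UPC}. Section \ref{sec:boxes} contains a volume estimate: fast curves through a box sweep out much more than the volume of the box. We use it to prove Theorem \ref{main:B} in Section \ref{sec:def} and Theorem \ref{main:C} in Section \ref{sec:poly}. The examples are in Section \ref{sec:ex}.

The letter $C$ denotes varying constants. They may depend on $X$, on $f$, on the degrees and orders of differentiation involved, and on the definable families under consideration. They never depend on the small parameter or on the individual member of a family.

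\section{Uniform estimates along curves}\label{sec:curves}

In this section $X$ is either locally UPC or fat, compact, and definable. We fix $f\in\cA^\infty(X)$.

\subsection{A curve lemma}

An \emph{$(m,s)$-path} from $x$ to $y$ is a smooth curve $\si:\R\to X$ with $[\si]_m\le s$ that equals $x$ on $(-\infty,0]$ and $y$ on $[1,\infty)$. Up to three consecutive $(m,s)$-paths combine to an $(m,3^ms)$-path.

\begin{lemma}\label{lem:cover}
For each compact $K\subseteq X$ and each $m\ge1$ there is $A\in\N$ with the following property. For all small $s>0$, the set $U\cap K$ is a union of at most $s^{-A}$ sets, in each of which any two points are joined by an $(m,s)$-path in $U$.
\end{lemma}

\begin{proof}
It suffices to find $(m,Cs)$-paths. In the UPC case, group the points $x$ by the coefficients of $h_x$ so that $|h_x(s)-h_y(s)|<Ms^n$ within each group. Polynomially many groups suffice. Join $x$ to $y$ along $h_x([0,s])$, the segment $[h_x(s),h_y(s)]$, and $h_y([0,s])$. All three lie in $U$. Parameterize them by means of a fixed smooth step function.

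In the definable case, $U$ is the union of the images of finitely many $\cC^m$-maps $(0,1)^d\to U$ with bounded derivatives up to order $m$, by \cite[Theorem 2.3]{PW}. Divide $(0,1)^d$ into cubes of side at most $s$. Take images of segments, parameterized by a step function that is constant near $0$ and $1$, and mollify.
\end{proof}

The next proof adapts the concatenation technique of \cite{Boman} and \cite{KM}.

\begin{lemma}\label{lem:UB}
\begin{enumerate}
\item Each $x\in X$ is the limit of a sequence $x_i\in U$ with $f(x_i)\to f(x)$.
\item For each compact $K\subseteq X$ and each $k$ there are $m$ and $C$ such that $|(f\circ\ga)^{(j)}(t)|\le C$ for $j\le k$, $|t|\le1/2$, and all $\ga\in\cB_m$ with $\ga(0)\in K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $s_i:=2^{-i^2-i}$. Suppose that $\si_i$ is an $(i,s_i)$-path from $x_i$ to $x_{i+1}$ for each $i\ge1$. Run through $\si_i$ during the time interval $[1-2^{1-i},1-2^{-i}]$. The derivatives of orders $1,\dots,i$ are then at most $2^{-i}$ on that interval. So we obtain a smooth curve in $X$ that equals $\lim x_i$ on $[1,\infty)$.

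By Lemma \ref{lem:cover}, bounded sequences in $U$ have the following property.
\begin{itemize}
\item[$(*)$] For all $m$ and $s$ there is a subsequence any two of whose terms are joined by an $(m,s)$-path.
\end{itemize}
Take a sequence in $U$ tending to $x$. By $(*)$, the construction above applies to a diagonal subsequence, which proves (1). Replacing an initial part of the resulting curve by a constant shows that, for all $m$ and $s$, some $(m,s)$-path joins $x$ to a point of $U$. Hence $(*)$ holds for bounded sequences in $X$.

Suppose that (2) fails. Then there are $j$, curves $\ga_i\in\cB_i$ with $\ga_i(0)\in K$, and $|t_i|\le1/2$ such that $|(f\circ\ga_i)^{(j)}(t_i)|\to\infty$. Fix a smooth $\psi$ with support in $(0,1)$ such that $|\psi|\le1/2$ and $\psi(t)=t-1/2$ near $1/2$. There are $\la_i\in(0,1)$, depending only on $i$, such that $t\mapsto\ga(t_0+\la_i\psi(t))$ is an $(i,3^{-i}s_i)$-path for all $\ga\in\cB_i$ and $|t_0|\le1/2$.

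Passing to a subsequence preserves the condition $\ga_i\in\cB_i$. So we may assume that $\la_i^j|(f\circ\ga_i)^{(j)}(t_i)|\ge i$ and that an $(i,3^{-i}s_i)$-path joins $\ga_i(t_i)$ to $\ga_{i+1}(t_{i+1})$. Let $\si_i$ be the loop $\ga_i(t_i+\la_i\psi)$ followed by this path. Along the concatenation of the $\si_i$, the $j$th derivative of $f$ is unbounded on $[0,1]$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:plot}
Let $K\subseteq X$ be compact and $k,e\ge1$. There is $m$ such that the following holds. If $P:I^e\to U\cap K$ runs through a bounded set of $\cC^m$-maps, then the derivatives of $f\circ P$ up to order $k$ are uniformly bounded on $\frac12I^e$.
\end{lemma}

\begin{proof}
Take $m\ge k$ from Lemma \ref{lem:UB}. Restrict $P$ to segments, slow down by a constant factor, and mollify; this is harmless because $f$ is smooth on the open set $U$. We obtain bounds for all directional derivatives of $f\circ P$ up to order $k$. Polarization bounds the mixed derivatives.
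\end{proof}

Taking $P(z)=x+\rho(x)z/(2\sqrt d)$ gives
\begin{equation}\label{eq:trivial}
|\p^\al f(x)|\le C\rho(x)^{-|\al|},\qquad x\in U\cap K.
\end{equation}

\subsection{Extrapolation}

For a polynomial curve $b$ let $\|b\|:=\max_{[0,1]}|b|$. For $\tau>0$ and $L\ge1$ put
\[
\Lambda g:=\sum_{i=1}^L(-1)^{i-1}\binom Li g(i\tau^2).
\]
Then $\Lambda g=g(0)$ whenever $g$ is a polynomial of degree less than $L$.

\begin{lemma}\label{lem:extra}
Fix integers $D,\nu,l\ge1$ and put $L_0:=(\nu+1)(l+1)$ and $L:=L_0+lD$. Let $c$ belong to a fixed bounded set of polynomial curves of degree at most $D$. Let $\tau$ be small and $0\le a\le\tau^2$, and suppose that $\rho(c(t))\ge\tau^\nu$ on $[a,1]$. Then there are polynomials $p_\al$, $|\al|\le l$, of degree less than $L_0$ such that
\begin{gather}
|\p^\al f(c(t))-p_\al(t)|\le C\tau^{l+1},\qquad t\in[a,\tau],\label{eq:approx}\\
\max_{[0,\tau]}|p_\al|\le(1+C\tau)\max_{[\tau^2,\tau]}|\p^\al f\circ c|+C\tau.\label{eq:max}
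\end{gather}
Moreover, for each polynomial curve $b$ of degree at most $D$ with $\|b\|\le\tau^{\nu+1}$,
\begin{equation}\label{eq:jet}
\Big|\Lambda\big(f\circ(c+b)\big)-\sum_{|\al|\le l}p_\al(0)\frac{b(0)^\al}{\al!}\Big|\le C\tau^{l+1}.
\end{equation}
\end{lemma}

\begin{proof}
As in \cite{Kriegl} and \cite{R1}, we fold the curve. Apply Lemma \ref{lem:plot} to
\[
P(s,z):=c(a+s^2/2)+\tau^\nu z/(2\sqrt d).
\]
It shows that the derivative of order $2L_0$ of the even function $s\mapsto\p^\al f(c(a+s^2/2))$ is at most $C\tau^{-\nu l}$ for $|s|\le1/2$. The Taylor polynomial of this function of order $2L_0-1$ at $0$ is a polynomial $p_\al$ in $t=a+s^2/2$. For $t\le\tau$ the remainder is at most $C\tau^{L_0-\nu l}$. This gives \eqref{eq:approx}.

By equivalence of norms on polynomials of bounded degree,
\[
\max_{[0,\tau]}|p_\al'|\le C\tau^{-1}\max_{[\tau^2,\tau]}|p_\al|.
\]
Integrating over $[0,\tau^2]$ and using \eqref{eq:approx} gives \eqref{eq:max}.

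Finally, Taylor's formula, \eqref{eq:trivial}, and \eqref{eq:approx} show that
\[
f(c(t)+b(t))=\sum_{|\al|\le l}p_\al(t)\frac{b(t)^\al}{\al!}+O(\tau^{l+1}),\qquad t\in[\tau^2,\tau].
\]
The sum is a polynomial of degree less than $L$, and $L\tau^2\le\tau$. Apply $\Lambda$.
\end{proof}

\section{Arc-smooth functions on locally UPC sets}\label{sec:UPC}

\subsection{From bounded derivatives to Whitney jets}

We write $T^k_xg$ for the Taylor polynomial of $g$ of order $k$ at $x$.

\begin{lemma}\label{lem:glue}
Let $X$ be simple and as in Section \ref{sec:curves}. Let $g$ be smooth on $U$, with each derivative bounded on bounded subsets of $U$. Then $g$ and all its derivatives extend continuously to $X$. For compact $K\subseteq X$, $|\al|\le k$, and small $s$, we have
\begin{equation}\label{eq:whitney}
|\p^\al g(y)-\p^\al T^k_xg(y)|\le Cs^{k+1-|\al|}
\end{equation}
whenever $x$ and $y$ lie in a connected set $E\subseteq K$ of diameter at most $s$. If $X$ is H\"older connected, then $g\in\cC^\infty(X)$.
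\end{lemma}

\begin{proof}
First let $E\subseteq U$. Take $A$ from Lemma \ref{lem:cover} with $m=1$. Put $l:=k+A$ and $H(w):=\p^\al T^l_wg(y)$. The sum defining the gradient of $H$ telescopes, so that $|\nabla H(w)|\le C|y-w|^{l-|\al|}$. Hence $H$ varies by at most $Cs^{l+1-|\al|}$ along a $(1,s)$-path in $U$ that starts in $E$. The interval $H(E)$ is therefore covered by $s^{-A}$ sets of diameter at most $Cs^{l+1-|\al|}$. This gives $|H(y)-H(x)|\le Cs^{k+1-|\al|}$. The terms of $T^l_xg$ of order greater than $k$ satisfy the same bound, and \eqref{eq:whitney} follows.

Take $k=|\al|$ and $E=N\cap U$, where $N$ is a small neighborhood of a point of $X$ with $N\cap U$ connected. Then \eqref{eq:whitney} shows that $\p^\al g$ has a limit at that point. So $\p^\al g$ extends continuously.

For general $E$, choose such a neighborhood $N_w\subseteq B(w,s)$ of each $w\in E$, and let $E':=\bigcup_w(N_w\cap U)$. Since $X$ is fat, the component of $E'$ containing $N_w\cap U$ is a locally constant function of $w\in E$. So $E'$ is connected. It has diameter at most $3s$ and its closure contains $E$. Thus \eqref{eq:whitney} follows by continuity.

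If $X$ is H\"older connected, use \eqref{eq:whitney} with $s=|x-y|^\ep$ and with a much larger order in place of $k$. After discarding the terms of order greater than $k$, we find that the left side of \eqref{eq:whitney} is $O(|x-y|^{k+1-|\al|})$ on $K$. Whitney's extension theorem \cite{Whitney} now applies.
\end{proof}

\subsection{Necessity of H\"older connectedness}

The first part of the next lemma is an instance of the uniform boundedness principle for $\cA^\infty(X)$; compare \cite[Section 3]{R3}.

\begin{lemma}\label{lem:BS}
Let $\be\in(0,1]$, and suppose that every $f\in\cA^\infty(X)$ is $\be$-H\"older on compact sets.
\begin{enumerate}
\item Let $\vh_i\in\cA^\infty(X)$ be such that $(\vh_i\circ\ga)_i$ is bounded in $\cC^\infty(\R)$ for each smooth curve $\ga$ in $X$. Then the $\be$-H\"older constants of the $\vh_i$ on each compact set are bounded.
\item $X$ is H\"older connected.
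\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $a\in\ell^1$ the function $f_a:=\sum a_i\vh_i$ is arc-smooth. The functionals $a\mapsto(f_a(x)-f_a(y))/|x-y|^\be$, for $x\ne y$ in a compact set, are continuous and pointwise bounded. Apply the Banach--Steinhaus theorem.

(2) Otherwise some compact set contains points $x_i,y_i$, with $0<s_i:=|x_i-y_i|\le1/i$, that lie in no connected subset of $X$ of diameter at most $s_i^{1/i}$. Put $R_i:=s_i^{1/i}/2$. The compact set $X\cap\overline B(x_i,R_i)$ has a relatively open and closed subset $A_i$ that contains $x_i$ but not $y_i$. Let $\chi$ be smooth, with support in the open unit ball and $\chi(0)=1$. Put
\[
\vh_i(x):=s_i^{\be/2}\,\mathbf 1_{A_i}(x)\,\chi\big((x-x_i)/R_i\big).
\]
Along a fixed smooth curve, the $l$th derivative of $\vh_i$ is locally $O(s_i^{\be/2-l/i})$. But the H\"older quotient of $\vh_i$ at $x_i,y_i$ equals $s_i^{-\be/2}$. This contradicts (1).
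\end{proof}

\subsection{Proof of Theorem \ref{main:A}}

Let $f\in\cA^\infty(X)$, let $K\subseteq X$ be compact, and fix $\al$. Choose a small $\tau_0$ and put $\tau_{i+1}:=\tau_i^2$. For $x\in U\cap K$ set
\[
\mu_i:=\max_{[\tau_i,1]}|\p^\al f\circ h_x|.
\]
We apply Lemma \ref{lem:extra} to $h_x$ with $\tau=\tau_i$, $a=\tau_i^4$, and $\nu=4n+1$. By \eqref{eq:approx} and \eqref{eq:max},
\[
\mu_{i+2}\le(1+C\tau_i)\mu_{i+1}+C\tau_i.
\]
Since $\sum\tau_i<\infty$ and $\mu_1\le C$, the $\mu_i$ are bounded independently of $i$ and $x$. Letting $i\to\infty$ gives $|\p^\al f(x)|\le C$. By Lemma \ref{lem:glue}, all derivatives of $f|_U$ extend continuously to $X$. By Lemma \ref{lem:UB}(1), the extension of $f|_U$ is $f$.

Conversely, let $g$ be a function as in (1) and let $\ga$ be a smooth curve in $X$. Applying \eqref{eq:whitney} to arcs of $\ga$, we get
\[
g(\ga(t))=T^k_{\ga(s)}g(\ga(t))+O(|t-s|^{k+1})
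\]
locally uniformly. Expanding $\ga$ at $s$ yields an expansion of $g\circ\ga$ of order $k$ whose coefficients are continuous in $s$. By the converse of Taylor's theorem, $g\circ\ga$ is $\cC^k$, and $k$ was arbitrary. This proves (1).

Assertion (2) follows from (1) and Lemmas \ref{lem:glue} and \ref{lem:BS}(2). \qed

\section{Boxes in definable sets}\label{sec:boxes}

We freely use uniform finiteness, $\cC^m$ cell decomposition, and definable choice; see \cite{DM}. All exponents that occur in definitions of sets are rational. Cubes are closed and parallel to the axes. If $I'$ is a cube, then $\theta I'$ is the concentric cube scaled by $\theta$.

\subsection{Finding boxes}

Parts (1) and (2) of the following lemma are standard estimates of the kind found in \cite{YC}.

\begin{lemma}\label{lem:omin}
Let $Z$ run through a definable family of subsets of a bounded set in $\R^d$.
\begin{enumerate}
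\item For $0<s\le1$, the $s$-neighborhood of $\p Z$ has measure at most $Cs$. In particular, if $|Z|>0$, then $Z$ contains a cube of side $|Z|/C$.
\item Let $g:I^d\to\R^e$ run through a uniformly bounded definable family, and let $m\ge1$. Each $g$ is $\cC^m$, with derivatives up to order $m$ bounded by $C$, on some cube of side $1/C$.
\item For each $\eta>0$ there is $n=n(\eta,d)$, independent of the family, with the following property. If $V$ is small enough and $|Z|\ge V$, then $Z$ contains a box of degree at most $n$ and volume at least $V^\eta|Z|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $Z_0:=Z$ and $Z_i:=\{x:x+[-s,s]e_i\subseteq Z_{i-1}\}$. Lines meet $Z_{i-1}$ in boundedly many intervals, so $|Z_{i-1}\setminus Z_i|\le Cs$. The set $Z_d$ consists of the centers of the cubes of side $2s$ in $Z$. Apply this to $Z$ and to its complement in a large cube.

(2) We may assume $e=1$. Outside a definable closed null set, $g$ is $\cC^m$. Fix a direction $v$ and $1\le j\le m$. On each line parallel to $v$, the remaining points with $|\p_v^jg|>R$ form boundedly many intervals. Each has length at most $CR^{-1/j}$, by the mean value theorem for $j$th differences. Finitely many directions control all derivatives. So, by Fubini's theorem, the desired bounds hold on a definable set of measure at least $1$. Apply (1).

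(3) We use induction on $d$; the case $d=1$ follows from (1). Let $\eta\le1/2$. For $x'\in\R^{d-1}$ let $\ell(x')$ be the largest length of a component of the fiber of $Z$ over $x'$. Let $a(x')$ be the midpoint of the lowest component of that length. We have $\int\ell\ge|Z|/C$. A dyadic decomposition gives $h\ge V^2/2$ such that $Z':=\{\ell\ge h\}$ satisfies $h|Z'|\ge V^\eta|Z|$. In particular $|Z'|\ge V^2$.

By induction, $Z'$ contains a box $\Phi'(I^{d-1})$ of volume at least $V^{2\eta}|Z'|$. By (2) and Taylor's formula, on some cube of side $V^\eta$ the function $a\circ\Phi'$ is within $CV^3\le h/8$ of a polynomial $p$ of degree at most $3/\eta$. Restrict $\Phi'$ to this cube, add the coordinate $p+hu_d/4$, and rescale the cube to $I^{d-1}$. We obtain a box in $Z$ of volume at least $V^{(d+3)\eta}|Z|$. Since $\eta$ was arbitrary, we are done.
\end{proof}

We may include finite-valued functions, such as characteristic functions, among the components of $g$ in (2). They are then constant on the cube. By rescaling, the cube can be found inside any given cube whose side is bounded below.

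Let $X$ be compact, and let $Q\subseteq X$ be a box of bounded degree and volume $W$. The coefficients of $\Phi$ are bounded, and $\det\Phi'=\prod h_i=2^{-d}W$. Hence
\begin{equation}\label{eq:box}
h_i\ge W/C,\qquad \|\Psi'\|\le C/W,\qquad \|\Psi''\|\le C/W^3\qquad\text{on }Q.
\end{equation}
In particular, $B(\Phi(u),W/C)\subseteq Q$ if the distance of $u\in I^d$ to $\p I^d$ is bounded below. The image under $\Phi$ of a cube of side $s$ in $I^d$ is again a box, with the same degree bound. A curve with speed $\la$ in this smaller box has speed $s\la/2$ in $Q$.

\subsection{The volume swept out by fast curves}

Let $X$ be fat, compact, and definable. Fix a rational $\de\in(0,1]$ and $D\ge1$. Let $V>0$ be a small parameter. A \emph{test box} is a box in $U$ of degree at most $n(\de/32,d)$ and of volume $W:=V^{1+\de/8}$. A polynomial curve $c$ of degree at most $D$ is \emph{fast} for a test box $Q$ if $c(0)\in Q$, its speed in $Q$ is at least $V^{-\de/3}$, and $\dist(c(t),X)\le V^2$ on $[0,1]$.

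\begin{lemma}\label{lem:sweep}
Let $G=G_V\subseteq U$ be a definable family with $|U\setminus G|\le V$, and put $G':=G\cap\{\rho\ge V^2\}$.
\begin{enumerate}
\item There is a rational $\kappa\in(0,1/16]$ such that the following holds with $\tau:=V^\kappa$. For each test box there is a cube $I'\subseteq\frac12I^d$ of side $1/C$ such that every fast curve $c$ with $c(0)\in\Phi(I')$ satisfies $c([T\tau^2,T])\subseteq G'$ for some $T\in(0,1]$.
\item If $G^+=G^+_V$ is a definable family and $G^+$ meets every test box, then $|U\setminus G^+|\le V^{1+\de/16}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $Z:=\{x:\dist(x,X)\le V^2\}\setminus G'$. By Lemma \ref{lem:omin}(1), $|Z|\le2V$. For fast $c$, the set $\{t\in[0,1]:c(t)\in G'\}$ has a bounded number of boundary points. Choose an integer $N_0$ larger than twice this bound, and put $\kappa:=\de/(16N_0)$. Then every fast curve maps one of the intervals $[\tau^{2i+2},\tau^{2i}]$, $0\le i<N_0$, entirely into $G'$ or entirely into $Z$.

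By Lemma \ref{lem:omin}(2), there is a cube $I'\subseteq\frac12I^d$ of side $1/C$ with the following property. For each $i$, either all points or no point of $\Phi(I')$ is the initial point of a fast curve that maps the $i$th interval into $Z$. It suffices to exclude the first alternative.

Suppose that it holds for some $i$, and put $T:=\tau^{2i}\ge V^{\de/8}$. Choose such a curve $c_u$ with $c_u(0)=\Phi(u)$, definably in $u\in I'$. After shrinking $I'$ by a bounded factor, $c_u$ is $\cC^1$ in $u$, and $|(\Psi_k\circ c_u)'(0)|\ge V^{-\de/3}/\sqrt d$ for a fixed index $k$.

Restrict $u$ to a slice of $I'$ on which $u_k$ is constant. The Jacobian of $(u,t)\mapsto c_u(t)$ is then a polynomial in $t$ of degree at most $dD$. Its absolute value at $t=0$ is $2^{-d}W|(\Psi_k\circ c_u)'(0)|$. By equivalence of norms on polynomials, the integral of its absolute value over $[T/2,T]$ is at least $TWV^{-\de/3}/C$. By uniform finiteness, each fiber of the map contains boundedly many regular points. The area formula now gives
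\[
|Z|\ge TWV^{-\de/3}/C\ge V^{1-\de/12}/C,
\]
a contradiction for small $V$.

(2) Otherwise we apply Lemma \ref{lem:omin}(3), with $V^2$ in place of $V$. It gives a box in $U\setminus G^+$ of volume at least $V^{\de/16}V^{1+\de/16}=W$. This box contains a test box, a contradiction.
\end{proof}

\section{Arc-smooth functions on definable sets}\label{sec:def}

In this section $X$ is fat, compact, and definable. Simplicity is needed only at the end.

\subsection{Necessity of the escape property}

\begin{proposition}\label{prop:nec}
If there is $\be\in(0,1]$ such that every $f\in\cA^\infty(X)$ is $\be$-H\"older, then $X$ has the escape property.
\end{proposition}

\begin{proof}
Suppose that the escape property fails for the function $m$. We may assume $m(j)\ge j$. For each $J$ there are boxes $Q\subseteq U$, of degree at most some $n_J$ and of arbitrarily small volume $W$, in which all curves of $\cB_{m(j)}$ have speed less than $W^{-1/j}$, for each $j\le J$.

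Let $j\le J$, and let $\ga:[-2,2]\to X$ be smooth with $[\ga]_{m(j)}\le1$ and $\ga(0)\in\Phi(\frac12I^d)$. Put $w:=\Psi\circ\ga$. The speed bound applies to translates of $\ga$, so $w(t)\in I^d$ for $|t|\le W^{1/j}/2$. We claim that on this interval
\begin{equation}\label{eq:slow}
|w_i^{(l)}|\le C_JW^{-il/j},\qquad l\le j,\quad i=1,\dots,d.
\end{equation}
Indeed, $w_i=(\ga_i-p_i(w_1,\dots,w_{i-1}))/h_i$. By induction on $i$ and \eqref{eq:box}, we have $|w_i^{(j)}|\le C_JW^{-i}$. Since $|w_i|\le1$, the Landau--Kolmogorov inequality on subintervals of length $W^{i/j}$ gives \eqref{eq:slow}.

Fix a smooth $\chi$ with support in $\frac12I^d$ and $\chi(0)=1$. By \eqref{eq:slow}, after enlarging $C_J$, we have
\[
|(\chi\circ\Psi\circ\ga)^{(l)}(0)|\le C_JW^{-dl/j},\qquad l\le j\le J,
\]
for every smooth $\ga:[-2,2]\to X$ with $[\ga]_{m(j)}\le1$. For each $J$ choose one such box, with inverse map $\Psi_J$, whose volume $W_J\le1/J$ is so small that $C_J\le W_J^{-1/J}$. Put
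\[
\vh_J:=W_J^{\be/(2d)}\,\chi\circ\Psi_J.
\]
Given $l$, fix $j\ge l$ with $dl/j<\be/(4d)$. On a compact interval, any smooth curve satisfies $[\ga]_{m(j)}\le1$ after it is slowed down by a constant factor. So the $l$th derivatives of the $\vh_J$ along any smooth curve in $X$ are locally bounded, uniformly in $J$.

On the other hand, $\chi\circ\Psi_J$ drops from $1$ to $0$ within distance $CW_J^{1/d}$ in the box, where $C$ depends only on $d$. So the $\be$-H\"older constant of $\vh_J$ is at least $W_J^{-\be/(2d)}/C$. This contradicts Lemma \ref{lem:BS}(1).
\end{proof}

\subsection{Sufficiency of the escape property}

Assume that $X$ has the escape property, and let $J$ correspond to a given function $m$. Let $Q\subseteq U$ be a box of bounded degree and small volume $W$. Applying the property to the image of a cube of side $W^{1/(2J)}$, we find a curve of $\cB_{m(j)}$ whose speed in $Q$ is at least $W^{-1/(2j)}/2$. Slowing it down, we obtain the following.

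\begin{itemize}
\item[$(\dagger)$] Each cube of side $W^{1/(2J)}$ in $I^d$ contains a point $u$ for which there are $j\le J$ and $\ga\in\cB_{m(j)}$ such that $\tilde\ga(t):=\ga(W^{1/(8j)}t)$ starts at $\Phi(u)$ and has speed at least $W^{-1/(3j)}$ in $Q$.
\end{itemize}

\begin{proposition}\label{prop:suff}
If $X$ has the escape property, then each derivative of each $f\in\cA^\infty(X)$ is bounded on $U$.
\end{proposition}

\begin{proof}
Fix $\al$, and put $k:=|\al|$ and $N:=5k+3$. Choose $m(j)\ge8jN$ so large that Lemma \ref{lem:UB}(2) bounds the first $8jN$ derivatives of $f\circ\ga$ for $\ga\in\cB_{m(j)}$. Let $J$ correspond to $m$, and put $\de:=1/J$ and $D:=8JN$. For the curves in $(\dagger)$, both $\tilde\ga$ and $f\circ\tilde\ga$ are then within $CW^N$, on $I$, of Taylor polynomials at $0$ of degree at most $D$.

\begin{claim*}
Let $G=G_V\subseteq U$ be a definable family with $|U\setminus G|\le V$, and let $M:=\sup_G|\p^\al f|$. There are $\ep>0$ and a definable family $G^+\subseteq U$ such that, for small $V$,
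\[
|U\setminus G^+|\le V^{1+\de/16}\qquad\text{and}\qquad\sup_{G^+}|\p^\al f|\le(1+V^\ep)M+V^\ep.
\]
\end{claim*}

The curves $\tilde\ga$ need not form a definable family, and they may touch $\p X$. We therefore define a bounded number of extrapolations of $f$ from $G$, and use the curves $\tilde\ga$ only to identify $f$ with one of them.

\emph{Step 1: extrapolated values.}
Take $\tau$ and $G'$ from Lemma \ref{lem:sweep}. Let $\Gamma_x$ be the set of polynomial curves $c$ of degree at most $D$ with $c(0)=x$ and $c([\tau^2,1])\subseteq G'$. Their coefficients are uniformly bounded. Let $\nu$ be the least integer with $\tau^\nu\le V^2$; then $\tau^{\nu+1}\ge V^3$. Choose $l\ge N$ with $\tau^{l+1-(\nu+1)dD}\le V^N$. Both $\nu$ and $l$ are independent of $V$. Lemma \ref{lem:extra} applies to each $c\in\Gamma_x$, with $a=\tau^2$. Put $F(c):=\Lambda(f\circ c)$.

By \eqref{eq:jet}, $|F(c)-F(c')|\le C\tau^{l+1}$ if $c,c'\in\Gamma_x$ and $\|c-c'\|\le\tau^{\nu+1}$. The set $\Gamma_x$ is covered by $C\tau^{-(\nu+1)dD}$ sets of diameter at most $\tau^{\nu+1}$, and $F$ is continuous. Hence $F$ varies by at most $CV^N$ on each connected component of $\Gamma_x$.

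By cell decomposition and definable choice, there are finitely many maps $s_i$, definable in $(V,x)$, with the following property. If $\Gamma_x\ne\emptyset$, then all $s_i(x)$ belong to $\Gamma_x$, and every component of $\Gamma_x$ contains one of them. We put $s_i(x):=0$ if $\Gamma_x=\emptyset$.

\emph{Step 2: the set $G^+$.}
Let $Q$ be a test box and take $I'$ from Lemma \ref{lem:sweep}(1). By Lemma \ref{lem:omin}(2), we can shrink $I'$ by a bounded factor so that $\Gamma_{\Phi(u)}$ is empty for all $u\in I'$ or for none, and so that the maps $s_i\circ\Phi$ have bounded $\cC^{m'}$-norm on $I'$. Here $m'\ge1$ is the order that Lemma \ref{lem:plot} requires for bounding $4NJ$ derivatives.

Let $G^+$ be the union of the sets $\Phi(\frac14I')$, over all test boxes and all cubes $I'$ with these properties, the constants being fixed. This is a definable family. It satisfies the asserted measure bound, by Lemma \ref{lem:sweep}(2).

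\emph{Step 3: comparison on a net.}
Fix such $Q$ and $I'$. Each cube of side $V^{\de/2}$ in $I'$ contains a point $u$ as in $(\dagger)$. The Taylor polynomial $c$ of $\tilde\ga$ is fast for $Q$. Hence $c_T(t):=c(Tt)$ lies in $\Gamma_{\Phi(u)}$ for some $T\in(0,1]$. In particular, $\Gamma_{\Phi(\cdot)}$ is nonempty throughout $I'$.

The function $f(\tilde\ga(Tt))$ is within $CV^N$ of a polynomial of degree at most $D<L$. By \eqref{eq:trivial}, it is within $CV^{N-2}$ of $f(c_T(t))$ on $[\tau^2,1]$. Applying $\Lambda$ gives $|f(\Phi(u))-F(c_T)|\le CV^{N-2}$. Define
\[
g_i:=(f-F\circ s_i)\circ\Phi\qquad\text{on }I'.
\]
By Step 1, each cube of side $V^{\de/2}$ in $I'$ contains a point at which some $|g_i|$ is at most $CV^{N-2}$.

\emph{Step 4: comparison on a cube.}
The maps $\Phi$ and $u\mapsto s_i(\Phi(u))(t)$, $t\in[\tau^2,1]$, take $I'$ into $U$ and have bounded $\cC^{m'}$-norm. By Lemma \ref{lem:plot}, the derivatives of the $g_i$ up to order $4NJ$ are bounded on $\frac12I'$.

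Let $u_0\in\frac14I'$, and let $I_0$ be the cube of side $V^{\de/4}$ centered at $u_0$. On $I_0$, each $g_i$ is within $CV^N$ of a polynomial $P_i$ of bounded degree. Any cube contains a subcube of comparable side on which a given polynomial of bounded degree is, in absolute value, at least half its maximum over the cube. Moreover, its maxima over a cube and over a subcube of comparable side are comparable. Treating the $P_i$ in turn, we find a cube in $I_0$ of side $V^{\de/4}/C$ on which $|P_i|\ge\max_{I_0}|P_i|/C$ for all $i$. This cube contains a point as in Step 3. Hence, for some $i$,
\begin{equation}\label{eq:gi}
|g_i|\le CV^{N-2}\qquad\text{on all of }I_0.
\end{equation}

\emph{Step 5: derivatives.}
Put $x:=\Phi(u_0)$, and let $p_\be$ be the polynomials that Lemma \ref{lem:extra} associates with the curve $s_i(x)$. Let $|z|\le V^5$. By \eqref{eq:box}, we have $|\Psi(x+z)-u_0|\le CV^{31/8}$. So $\Psi(x+z)\in I_0$, and $b:=s_i(x+z)-s_i(x)$ satisfies $\|b\|\le V^3\le\tau^{\nu+1}$ and $b(0)=z$. By \eqref{eq:gi} and \eqref{eq:jet},
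\[
\Big|f(x+z)-\sum_{|\be|\le l}p_\be(0)\frac{z^\be}{\be!}\Big|\le CV^{N-2},\qquad|z|\le V^5.
\]
Since $\rho(x)\ge W/C\ge V^2$, the Taylor polynomial of $f$ of order $l$ at $x$ satisfies the same estimate, by \eqref{eq:trivial}. Comparing coefficients gives
\[
|\p^\al f(x)-p_\al(0)|\le CV^{N-2-5k}=CV.
\]
By \eqref{eq:max}, $|p_\al(0)|\le(1+C\tau)M+C\tau$. The claim follows.

\emph{Conclusion.}
Let $M(r):=\sup\{|\p^\al f(x)|:\rho(x)\ge r\}$, which is finite. Start with $G=\{\rho\ge r\}$ and $V=\sqrt r$; this is allowed by Lemma \ref{lem:omin}(1). Applying the claim a fixed number of times, we reach a set $G^*$ with $|U\setminus G^*|\le r^{d(2k+4)}$. If $\rho(x)\ge r^2$, then $B(x,r^{2k+3})$ meets $G^*$, and $|\nabla\p^\al f|\le Cr^{-2k-2}$ on this ball. Therefore
\[
M(r^2)\le(1+r^\ep)M(r)+r^\ep
\]
for some $\ep>0$ and all small $r$. Iteration shows that $M(r)$ is bounded.
\end{proof}

\subsection{Proof of Theorem \ref{main:B}}

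The implications $(1)\Rightarrow(2)\Rightarrow(3)$ are clear. Lemma \ref{lem:BS}(2) and Proposition \ref{prop:nec} give $(3)\Rightarrow(4)$. Proposition \ref{prop:suff}, Lemma \ref{lem:glue}, and Lemma \ref{lem:UB}(1) give $(4)\Rightarrow(1)$. \qed

\section{Chains of polynomial arcs}\label{sec:poly}

Again $X$ is fat, compact, and definable.

\subsection{Accessibility implies the escape property}

\begin{proposition}\label{prop:acc}
If $X$ is polynomially accessible, then it has the escape property.
\end{proposition}

\begin{proof}
Let $Q\subseteq U$ be a box of bounded degree and small volume $W$. By \eqref{eq:box}, $\rho(\Phi(0))\ge W^2$. Apply Definition \ref{def:acc} successively with $r=W,W^{1/2},\dots,W^{2^{-d}}$. This leads from $\Phi(0)$ to a point $y$ with $\rho(y)\ge W^{1/(2d)}$. Some point outside $Q$ is within $CW^{1/d}$ of $y$. A segment in $X$ of length $W^{1/(2d)}$ starting at $y$ reaches that point in time $CW^{1/(2d)}$.

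So a chain of boundedly many arcs leads from $\Phi(0)$ out of $Q$ in total time $CW^\theta$, where $\theta:=2^{-d}/q$. Replace each of its curves $c$ by $s\mapsto c(s^2)$, $s\in I$. The total time is now at most $CW^{\theta/2}$. Hence, at some moment $s_0$ before the first exit from $Q$, one of these curves has speed at least $W^{-\theta/2}/C$ in $Q$. For a large constant $C_0$, the polynomial curve $t\mapsto c((s_0+t/C_0)^2)$ belongs to $\cB_m$ for all $m$. Thus any $j=J>2/\theta$ works.
\end{proof}

\subsection{Replacing smooth curves by polynomial curves}

\begin{lemma}\label{lem:exact}
Suppose that the structure is polynomially bounded and that $X$ has the escape property. There are a rational $\de\in(0,1]$ and $D\ge1$ such that, for each $n$, the following holds. For every box $Q\subseteq U$ of degree at most $n$ and of sufficiently small volume $W$, there is a polynomial curve $[0,1]\to X$ of degree at most $D$ that starts in $Q$ with speed at least $W^{-\de}$.
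\end{lemma}

\begin{proof}
Let $\cP_j$ be the compact set of polynomial curves $[0,1]\to X$ of degree at most $40j$. By the {\L}ojasiewicz inequality \cite[4.14]{DM}, there are $\theta_j,C_j>0$ such that
\begin{equation}\label{eq:loj}
\dist(c,\cP_j)\le C_j\Big(\max_{t\in[0,1]}\dist(c(t),X)\Big)^{\theta_j}
\end{equation}
for all polynomial curves $c$ of degree at most $40j$ for which the maximum is at most $1$. Choose integers $m(j)\ge32j/\theta_j$, and let $J$ correspond to $m$. Put $e_j:=W^{m(j)/(8j)}$.

The Taylor polynomial of order $m(j)-1$ of a curve $\tilde\ga$ from $(\dagger)$ stays within $e_j$ of $X$ on $[0,1]$. By $(\dagger)$, Lemma \ref{lem:omin}(2), and definable choice, there are $j\le J$, a cube $I'$ of side $1/C$, and polynomial curves $c_u$, $u\in I'$, of degree less than $m(j)$ such that:
\begin{itemize}
\item $c_u(0)=\Phi(u)$, and $c_u$ has speed at least $W^{-1/(3j)}$ in $Q$;
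\item $\dist(c_u(t),X)\le e_j$ on $[0,1]$;
\item the map $u\mapsto c_u$ has bounded $\cC^2$-norm.
\end{itemize}
We must lower the degree to $40j$ without losing the accuracy $e_j$.

Let $u_0$ be the center of $I'$, and put $c:=c_{u_0}$ and $\Delta(t):=\det\p_uc_u(t)|_{u=u_0}$. Then $\Delta$ is a polynomial of bounded degree with bounded coefficients, and $\Delta(0)=2^{-d}W$. By the quantitative inverse function theorem, $\{c_u(t):u\in I'\}$ contains the closed ball of radius $\Delta(t)^2/C$ around $c(t)$. Hence
\begin{equation}\label{eq:thick}
\dist(y,X)\le e_j\qquad\text{if }|y-c(t)|\le\Delta(t)^2/C\text{ and }t\in[0,1].
\end{equation}

Put $T:=W^{1/(8j)}$. Let $\omega(t):=\prod(t-\zeta)$, where $\zeta$ runs through the complex roots of $\Delta$ with $|\zeta|\le2T$, counted with multiplicity. This is a real polynomial. The quotient $\Delta/\omega$ has bounded coefficients, so $W\le CT^{\deg\omega}$. Thus $\deg\omega\le8j$ for small $W$. From $\Delta(t)=\Delta(0)\prod(1-t/\zeta)$, the product now taken over all roots, we get
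\[
|\Delta(t)|\ge W|\omega(t)|/C,\qquad t\in[0,T].
\]
Let $\tilde c$ be the remainder of $c$ on division by $t^{24j}\omega(t)^2$. It has degree less than $40j$ and the same $1$-jet at $0$ as $c$. The quotient has bounded coefficients, so
\[
|c-\tilde c|\le CW^3\omega^2\le CW\Delta^2\qquad\text{on }[0,T].
\]
By \eqref{eq:thick}, the curve $t\mapsto\tilde c(Tt)$ stays within $e_j$ of $X$ on $[0,1]$. It starts at $\Phi(u_0)$, and its speed in $Q$ is at least $W^{-5/(24j)}$.

By \eqref{eq:loj}, this curve is within $CW^4$ of some $c^*\in\cP_j$. By \eqref{eq:box}, we have $c^*(0)\in Q$, and the two speeds differ by at most $CW$. So we may take $\de:=1/(5J)$ and $D:=40J$.
\end{proof}

\subsection{Proof of Theorem \ref{main:C}}

Assertion (1) follows from Proposition \ref{prop:acc} and Theorem \ref{main:B}.

Now let the structure be polynomially bounded. Then $X$ is H\"older connected, since its components are Whitney regular \cite[4.15]{DM}. By (1) and Theorem \ref{main:B}, it remains to show that the escape property implies polynomial accessibility.

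Take $\de$ and $D$ from Lemma \ref{lem:exact}. Let $G$, $\tau$, a test box $Q$, and $I'$ be as in Lemma \ref{lem:sweep}, and let $u_0$ be the center of $I'$. Apply Lemma \ref{lem:exact} to the image of the cube of side $V^{\de/2}$ centered at $u_0$. We get a curve $c:[0,1]\to X$ that is fast for $Q$, with $c(0)=\Phi(u)$ and $|u-u_0|\le CV^{\de/2}$.

For a suitable $v$ with $|v|=1/2$, the curve $t\mapsto\Phi(u_0+tv)$ maps $[0,1]$ into $Q$ and reaches $c(0)$ within time $CV^{\de/2}$. By Lemma \ref{lem:sweep}(1), $c$ reaches $G$ within time $\tau^2$. So there is a rational $\ep>0$ such that the following definable set $G^+$ meets every test box: it consists of the points of $U$ from which $G$ can be reached by two arcs, each of duration at most $V^\ep$, of polynomial curves $[0,1]\to X$ of bounded degree. By Lemma \ref{lem:sweep}(2), $|U\setminus G^+|\le V^{1+\de/16}$.

Start with $G=\{\rho\ge r\}$ and $V=\sqrt r$, and repeat this a fixed number of times. We reach a set $G^*$ with $|U\setminus G^*|\le r^{4d}$. If $\rho(x)\ge r^2$, then $B(x,r^3)$ meets $G^*$. So a segment in $X$ of length $r^2/2$ leads from $x$ to $G^*$ within time $2r$. Together these arcs form a chain as in Definition \ref{def:acc}. \qed

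\section{Examples}\label{sec:ex}

\begin{example}[Irrational horns are not $\cA^\infty$-admissible]\label{ex:irr}
Let $\la>1$ be irrational and
\[
X:=\{(x,y)\in\R^2:0\le x\le1,\ x^\la\le y\le2x^\la\}.
\]
This set is simple, fat, and compact. It is definable in the polynomially bounded structure $\R_{\mathrm{an}}^{\R}$ of \cite{Miller}. For a similar horn, Rainer observed that all smooth curves are flat at the tip \cite[Example 6.7]{R2}. We show that \emph{$x^\be$ is arc-smooth on $X$ for every $\be>0$}.

Let $(x(t),y(t))$ be a smooth curve in $X$ and fix $m\ge1$. Let $t_0$ vary in a compact interval, with $x_0:=x(t_0)>0$. Put
\[
a(t):=\max_{0\le i<m}\frac{|x^{(i)}(t_0)|}{i!}t^i,\qquad b(t):=\max_{0\le j<m}\frac{|y^{(j)}(t_0)|}{j!}t^j,\qquad T:=\ep x_0^{\la/m}.
\]
For $t\le T$, the Taylor remainders of order $m$ are at most $C\ep^mx_0^\la$, whereas $a,b\ge x_0^\la$. So, for a small fixed $\ep$, the numbers $a(t)$ and $b(t)$ are comparable to the maxima of $x$ and $y$ on $[t_0,t_0+t]$. Consequently $\log b-\la\log a$ is bounded on $(0,T]$.

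As a function of $\log t$, this expression is piecewise affine with at most $2m$ pieces. Its slopes are of the form $j-\la i$, where $i$ is the slope of $\log a$. They are nonzero whenever $i\ne0$. Hence the pieces with $i\ne0$ have bounded length, and $a(T)\le Cx_0$. This means that
\[
|x^{(i)}(t_0)|\le Cx_0^{1-i\la/m},\qquad i<m.
\]
By the chain rule, $|(x^\be)^{(l)}|\le Cx^{\be-l\la/m}$ for $l<m$ wherever $x>0$. Since $m$ is arbitrary, all derivatives of $x(t)^\be$ tend to $0$ at the zeros of $x(t)$. Thus $x(t)^\be$ is smooth.
\end{example}

\begin{example}[An $\cA^\infty$-admissible set that is not UPC]\label{ex:log}
Let
\[
X:=\{(x,y)\in\R^2:0\le x\le\tfrac14,\ x^2\log\tfrac1x\le y\le2x^2\log\tfrac1x\},
\]
where $x^2\log\frac1x:=0$ at $x=0$. This set is simple, fat, compact, H\"older connected, and definable in the o-minimal structure $\R_{\exp}$. No nonconstant polynomial arc in $X$ starts at the origin, because $y/x^2$ would be asymptotic to a constant times a power of $t$. So $X$ is not UPC.

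Let $(x_0,y_0)\in X$ with $x_0>0$ small, and put $\ell:=\log(1/x_0)$. Consider the curve
\[
x=x_0+x_0^{7/8}t,\qquad y=y_0+\tfrac54\ell\,(x^2-x_0^2),\qquad t\in[0,1].
\]
With $\si:=(x_0/x)^2$ we have
\[
1\le\frac{y}{\ell x^2}\le2-\tfrac34(1-\si),\qquad\frac{\log(1/x)}{\ell}=1-\frac{\log(1/\si)}{2\ell}.
\]
Since $x_0^{1/4}/4\le\si\le1$, we have $\log(1/\si)\le\frac34\ell(1-\si)$ for small $x_0$. So the curve lies in $X$. At time $x_0^{1/16}$ it satisfies $x\ge x_0^{15/16}$.

If $\rho(x_0,y_0)\ge r^2$, then $x_0\ge r^2$. A bounded number of such arcs, each of duration at most $r^{1/64}$, therefore leads to a point with $x>r^{1/4}$. From there a segment in $X$ reaches $\{\rho\ge r\}$ within time $r^{1/4}$. Take it vertical if $x\le1/8$, and use that the boundary is Lipschitz otherwise. Thus $X$ is polynomially accessible, and it is $\cA^\infty$-admissible by Theorem \ref{main:C}(1).
\end{example}

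\begin{thebibliography}{99}

\bibitem{Boman} J.~Boman, \emph{Differentiability of a function and of its compositions with functions of one variable}, Math. Scand. \textbf{20} (1967), 249--268.

\bibitem{DM} L.~van den Dries and C.~Miller, \emph{Geometric categories and o-minimal structures}, Duke Math. J. \textbf{84} (1996), 497--540.

\bibitem{Kriegl} A.~Kriegl, \emph{Remarks on germs in infinite dimensions}, Acta Math. Univ. Comenian. \textbf{66} (1997), 117--134.

\bibitem{KM} A.~Kriegl and P.~W. Michor, \emph{The convenient setting of global analysis}, Math. Surveys Monogr. 53, Amer. Math. Soc., 1997.

\bibitem{Miller} C.~Miller, \emph{Expansions of the real field with power functions}, Ann. Pure Appl. Logic \textbf{68} (1994), 79--94.

\bibitem{PP} W.~Paw{\l}ucki and W.~Ple\'sniak, \emph{Markov's inequality and $C^\infty$ functions on sets with polynomial cusps}, Math. Ann. \textbf{275} (1986), 467--480.

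\bibitem{PW} J.~Pila and A.~J. Wilkie, \emph{The rational points of a definable set}, Duke Math. J. \textbf{133} (2006), 591--616.

\bibitem{R1} A.~Rainer, \emph{Arc-smooth functions on closed sets}, Compos. Math. \textbf{155} (2019), 645--680.

\bibitem{R2} A.~Rainer, \emph{Arc-smooth functions and cuspidality of sets}, arXiv:2112.14163.

\bibitem{R3} A.~Rainer, \emph{On spaces of arc-smooth maps}, arXiv:2503.07023.

\bibitem{Whitney} H.~Whitney, \emph{Analytic extensions of differentiable functions defined in closed sets}, Trans. Amer. Math. Soc. \textbf{36} (1934), 63--89.

\bibitem{YC} Y.~Yomdin and G.~Comte, \emph{Tame geometry with application in smooth analysis}, Lecture Notes in Math. 1834, Springer, 2004.

\end{thebibliography}

\end{document}
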